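# A fibration theorem for Van den Bergh duality in smash products and Hopf–Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Meur proved that if an algebra $A$ and a Hopf algebra $H$ are both homologically smooth, then $A\#H$ has Van den Bergh duality if and only if $A$ and $H$ do. We prove a descent theorem for every faithfully flat $H$-Galois extension $A\subset B$, with no homological hypothesis on $H$. If $B$ has Van den Bergh duality of dimension $n$, we only need a bimodule resolution of $A$ that is finitely generated up to degree $\lfloor n/2\rfloor$. This bound is optimal. As a special case, every normal subgroup of type $FP_{\lfloor n/2\rfloor}$ in an $n$-dimensional Poincaré duality group over a field is a Poincaré duality group, whatever the quotient.

## 1. Introduction

Throughout, $k$ is a field, algebras are nonzero, and $H$ is a Hopf algebra with bijective antipode $S$. We fix a *faithfully flat $H$-Galois extension* $A\subset B$. This means that $B$ is a right $H$-comodule algebra with coinvariants $A$, that $B$ is faithfully flat over $A$ on both sides, and that
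$$\beta:B\otimes_AB\to B\otimes H,\qquad x\otimes y\mapsto xy_0\otimes y_1$$
is bijective. Examples are smash products $B=A\#H$, crossed products, strongly graded algebras, and $k\subset H$.

A module is $FP_r$ if it has a projective resolution that is finitely generated in degrees $\le r$. An algebra $A$ is $FP_r$ if it is so as a module over $A^e=A\otimes A^{op}$. Every algebra is $FP_0$, finitely generated algebras are $FP_1$, and finitely presented algebras are $FP_2$. An algebra is *smooth* if it is $FP_\infty$ and $\operatorname{pd}_{A^e}A<\infty$.

Put $\omega_A^i=\operatorname{Ext}^i_{A^e}(A,A^e)$. We say that $A$ has *weak duality of dimension $a$* if it is $FP_\infty$, $\omega_A^i=0$ for $i\ne a$, and $\omega_A:=\omega^a_A$ is an invertible bimodule. It is *weakly skew Calabi–Yau* if, in addition, $\omega_A$ is free on one generator $e$ as a left or right module. By invertibility, $e$ is then a free generator on both sides, and $ex=\mu_A(x)e$ defines a *Nakayama automorphism* $\mu_A$. Adding smoothness to these two notions gives *Van den Bergh duality* and the *skew Calabi–Yau* property.

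### Previously known results

* Le Meur [LM, Theorems 3 and 4], extending [RRZ] and earlier work, treated $B=A\#H$ with $A$ and $H$ smooth. He showed that $B$ has Van den Bergh duality if and only if $A$ and $H$ do. He also showed that $B$ is skew Calabi–Yau when $A$ and $H$ are, and computed $\mu_B$.
* For faithfully flat Galois extensions, smoothness passes from $A$ and $H$ to $B$ (Le Clainche [LC1]), and so does the skew Calabi–Yau property (Zhu [Zhu]). Zhu computed $\mu_B$ for crossed products.
* Le Clainche [LC2] proved ascent and descent of homological duality for exact sequences of Hopf algebras whose kernel and quotient are smooth.
* A normal subgroup $N$ of a $PD_n$-group $G$ is known to be a Poincaré duality group if $N$ is $FP_\infty$ (see Margolis [Ma]). The same holds if $N$ is $FP_{\lfloor n/2\rfloor}$ and $G/N$ is assumed to be a Poincaré duality group (Hillman [H1, Theorem 1.19], Hillman–Kochloukova [HK], over $\mathbb Z$).

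Each of these descent theorems assumes finiteness of the kernel in all degrees, or duality for the quotient. We show that both follow from finiteness of the kernel up to the middle dimension.

### New results

**Theorem 1.** *Suppose that $B$ has Van den Bergh duality of dimension $n$. The following are equivalent.*

1. *$A$ is $FP_{\lfloor n/2\rfloor}$.*
2. *$A$ and $H$ have weak duality, of dimensions $a$ and $d$ with $a+d=n$.*

*When these conditions hold:*

* *(a) If the trivial left $H$-comodule has finite injective dimension, then $A$ has Van den Bergh duality. This applies when $H$ is cosemisimple, and when $H=U(\mathfrak g)$ with $\dim\mathfrak g<\infty$ in characteristic $0$.*
* *(b) If $B=A\#H$ and $A$ has an $H$-stable augmentation ideal, then $H$ is skew Calabi–Yau.*

The bound $\lfloor n/2\rfloor$ cannot be lowered for any $n\ge2$, even for smash products with $k[t]$ (Example 6.1). The word "weak" cannot be removed from condition 2 (Example 6.2).

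Theorem 1 uses the next result, which removes smoothness from the theorems of Le Meur and Zhu and gives the converse for all faithfully flat Galois extensions. Put $E^p=\operatorname{Ext}^p_H(k_H,H_H)$, a left $H$-module.

**Theorem 2.** *Suppose that $A$ is $FP_\infty$.*

* *(a) $B$ has weak duality if and only if $A$ and $H$ do. The dimensions then add, and $\omega_B\cong\omega_A\otimes_AB$ as $A$-$B$-bimodules.*
* *(b) $H$ has weak duality of dimension $d$ if and only if*
$$k_H\text{ is }FP_\infty,\qquad \dim E^d=1,\qquad E^p=0\ \ (p\neq d).\tag{AS}$$
* *(c) If $A$ is weakly skew Calabi–Yau and $H$ has weak duality, then $B$ is weakly skew Calabi–Yau. Formula (3.3) gives a Nakayama automorphism extending $\mu_A$.*
* *(d) If $B=A\#H$ is weakly skew Calabi–Yau, then $A$ is weakly skew Calabi–Yau if and only if some Nakayama automorphism of $B$ maps $A$ onto $A$.*

The condition in (d) is not automatic. Example 6.3 shows this, and corrects an assertion in [LM, Theorem 4(2)].

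**Corollary 3.** *Let $B$ be strongly graded by any group, with identity component $A$, and let $B$ have Van den Bergh duality of dimension $n$. If $A$ is finitely generated and $n\le3$, or finitely presented and $n\le5$, then $A$ has Van den Bergh duality.*

For instance, if $A$ is finitely generated and $A[t^{\pm1};\sigma]$ is $3$-Calabi–Yau, then $A$ has Van den Bergh duality of dimension $2$. This is an analogue of Stallings' fibration theorem for $3$-manifolds.

**Corollary 4.** *Let $G$ be a $PD_n$-group over $k$, let $N$ be a normal subgroup of type $FP_{\lfloor n/2\rfloor}$ over $k$, and put $Q=G/N$. Then $N$ is a $PD_a$-group over $k$ for some $a$, the group $Q$ is $FP_\infty$ over $k$, and $H^*(Q;kQ)$ is one-dimensional and concentrated in degree $n-a$.*

*In particular, a nontrivial finitely generated normal subgroup of infinite index in an integral $PD_3$-group is infinite cyclic or virtually a closed surface group.*

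The last assertion was known for subgroups of type $FP_2$; see [H2].

### Method

As in [H1, HK], we apply Shapiro's lemma and duality to a coinduced module. Two further ingredients remove the hypothesis on $H$. Proposition 4.3 handles the middle degree, where Tor need not commute with products. Lemma 5.2 shows that infinite-dimensional spaces $E^p$ cannot contribute. Section 3 uses Zhu's observation that $\operatorname{Ext}^*_{A^e}(A,B^e)$ is a Hopf module.

## 2. Preliminaries

We use Sweedler notation without summation signs. Put $R=B^e$, and regard $B$-bimodules as left or right $R$-modules as needed. The elements $h^{[1]}\otimes h^{[2]}=\beta^{-1}(1\otimes h)$ satisfy the standard identities ([Sc]; see also [Zhu, §2.2])
$$\begin{aligned}
h^{[1]}\otimes (h^{[2]})_0\otimes (h^{[2]})_1&=h_1^{[1]}\otimes h_1^{[2]}\otimes h_2,\\
(h^{[1]})_0\otimes h^{[2]}\otimes (h^{[1]})_1&=h_2^{[1]}\otimes h_2^{[2]}\otimes S(h_1).
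\end{aligned}\tag{2.1}$$

Let $Y=B\otimes_AB=R\otimes_{A^e}A$. Through $\beta$, it is $B\otimes H$ with bimodule structure $b(c\otimes x)b'=bcb'_0\otimes xb'_1$. Left multiplication on $H$ makes $Y$ a free left $H$-module, and this action commutes with that of $R$. Thus the functor $F(V)=V\otimes_HY$, from right $H$-modules to $B$-bimodules, is exact and faithful. It satisfies $F(H)=Y$ and $F(k)=B$.

Since $R$ is faithfully flat over $A^e$ on both sides, every $B$-bimodule $M$ satisfies
$$\operatorname{Ext}_R^*(Y,M)=\operatorname{Ext}^*_{A^e}(A,M),\qquad \operatorname{Tor}^R_*(Y,M)=\operatorname{Tor}_*^{A^e}(A,M).\tag{2.2}$$
The action of $H$ on $Y$ gives a right action $\triangleleft$ on these Ext spaces and a left action $\triangleright$ on these Tor spaces. In degree zero, these are $z\triangleleft h=h^{[1]}zh^{[2]}$ on the $A$-central elements of $M$, and $h\triangleright[z]=[h^{[2]}zh^{[1]}]$ on $M/[A,M]$.

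Applying $F$ to a free resolution of $k_H$ and using adjunction gives the natural isomorphisms underlying Ştefan's spectral sequences [St]:
$$\begin{aligned}
\operatorname{RHom}_R(B,M)&\cong\operatorname{RHom}_H(k,\operatorname{RHom}_R(Y,M)),\\
B\otimes_R^{\mathbf L}M&\cong k\otimes_H^{\mathbf L}(Y\otimes_R^{\mathbf L}M).
\end{aligned}\tag{2.3}$$
In particular $\operatorname{pd}_RB\le\operatorname{pd}k_H+\operatorname{pd}_{A^e}A$. We also use the standard equality $\operatorname{pd}_{H^e}H=\operatorname{pd}k_H$.

**Lemma 2.1.** *Let $G$ be an exact faithful functor from $\Lambda$-modules to modules over another ring, preserving direct sums.*

* *(a) If $G(V)$ is $FP_r$, and either $r=0$ or $G(\Lambda)$ is $FP_{r-1}$, then $V$ is $FP_r$.*
* *(b) If $V$ and $G(\Lambda)$ are $FP_r$, then so is $G(V)$.*

*Proof.* The functor $G$ preserves directed unions. If $G(V)$ is finitely generated, then $G(V/V')=0$ for some finitely generated $V'\subset V$, so $V=V'$. This proves (a) for $r=0$, and (b) is clear for $r=0$.

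For $r\ge1$, apply $G$ to an exact sequence $0\to V'\to\Lambda^s\to V\to0$. Both assertions follow by induction from two facts about exact sequences $0\to X'\to X\to X''\to0$ [Bi, Proposition 1.4]. If $X$ is $FP_{r-1}$ and $X''$ is $FP_r$, then $X'$ is $FP_{r-1}$. If $X'$ is $FP_{r-1}$ and $X$ is $FP_r$, then $X''$ is $FP_r$. ∎

Applying this to $R\otimes_{A^e}-$ and to $F$ gives the following.

**Corollary 2.2.**

* *(a) $A$ is $FP_r$ if and only if the $R$-module $Y$ is $FP_r$.*
* *(b) If $A$ is $FP_r$ and $B$ is $FP_{r+1}$, then $k_H$ is $FP_{r+1}$.*
* *(c) If $A$ is $FP_\infty$, then $B$ is $FP_r$ if and only if $k_H$ is. In particular, $H$ is $FP_r$ if and only if $k_H$ is.*

For a $B$-bimodule $M$, let $M^\sharp$ be the bimodule of left $B$-linear maps $Y\to M$. Explicitly,
$$M^\sharp=\operatorname{Hom}_k(H,M),\qquad (bfb')(x)=b_0f(xb_1)b'.$$

**Lemma 2.3.** *There are natural isomorphisms $\operatorname{Ext}^i_R(Y,M)\cong\operatorname{Ext}^i_R(B,M^\sharp)$. If $\dim H<\infty$ and $B$ is $FP_\infty$, then $A$ is $FP_\infty$.*

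*Proof.* A projective bimodule resolution $P\to B$ splits as a complex of left $B$-modules, and $Y$ is free of rank $\dim H$ as a left $B$-module. So $Y\otimes_BP\to Y$ is a projective bimodule resolution. Its terms are finitely generated if those of $P$ are and $\dim H<\infty$. Finally, $\operatorname{Hom}_R(Y\otimes_BP,M)=\operatorname{Hom}_R(P,M^\sharp)$. ∎

## 3. Proof of Theorem 2

In this section $A$ is $FP_\infty$. By flatness,
$$N^q:=\operatorname{Ext}_R^q(Y,R)=\operatorname{Ext}^q_{A^e}(A,B\otimes B)=B\otimes_A\omega_A^q\otimes_AB.$$
Here Ext is formed using the outer bimodule structure of $B\otimes B$. The bimodule structure of $N^q$ comes from the inner structure $b*(x\otimes y)*b'=xb'\otimes by$, so it commutes with $\triangleleft$.

**Lemma 3.1** (compare [Zhu]). *Let $N_0$ be either of the subspaces $1\otimes\omega_A^q\otimes B\cong\omega_A^q\otimes_AB$ and $B\otimes\omega^q_A\otimes1\cong B\otimes_A\omega_A^q$ of $N^q$. Then $\triangleleft:N_0\otimes H\to N^q$ is bijective.*

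*Proof.* For a $B$-bimodule $M$ and an $H$-bimodule $V$, give $M\otimes V$ the structure $b(z\otimes v)b'=b_0zb'_0\otimes b_1vb'_1$. As an $A$-bimodule, it is a direct sum of copies of $M$. Hence $\operatorname{Ext}^q_{A^e}(A,M\otimes V)=\operatorname{Ext}^q_{A^e}(A,M)\otimes V$. On this space,
$$(\xi\otimes v)\triangleleft h=(\xi\triangleleft h_2)\otimes S(h_1)vh_3.\tag{3.1}$$
For $q=0$ this follows from (2.1). For fixed $v$ and $h$, both sides are morphisms of $\delta$-functors in $M$ whose source $\operatorname{Ext}^*_R(Y,-)$ is universal. So they agree for all $q$.

The maps $x\otimes y\mapsto x\otimes y_0\otimes y_1$ and $x\otimes y\mapsto x_0\otimes y\otimes x_1$ are bimodule maps $B\otimes B\to(B\otimes B)\otimes H$. For the first, $H$ has the trivial left and regular right action. For the second, it has the regular left and trivial right action. They induce coactions $\delta,\delta'$ on $N^q=B\otimes_A\omega^q_A\otimes_AB$, namely those of the left and the right factor $B$ respectively. By faithfully flat descent and the bijectivity of $\beta$, their coinvariants are the two subspaces in the statement, with the stated identifications.

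By (3.1),
$$\delta(\xi\triangleleft h)=(\xi_0\triangleleft h_1)\otimes\xi_1h_2,\qquad \delta'(\xi\triangleleft h)=(\xi_0\triangleleft h_2)\otimes S(h_1)\xi_1,$$
where each formula uses its own coaction. So $(N^q,\delta)$ is a right Hopf module over $H$. With the action $\xi\cdot h=\xi\triangleleft S^{-1}(h)$, the pair $(N^q,\delta')$ is a right Hopf module over $H^{op}$. The fundamental theorem of Hopf modules [Mo, 1.9.4] says that each is free on its coinvariants. ∎

The antipode of $H^{op}$ is $S^{-1}$. So for $\delta'$ the fundamental theorem also says that $\xi_0\triangleleft S^{-2}(\xi_1)$ is coinvariant, and that
$$\xi=\bigl(\xi_0\triangleleft S^{-2}(\xi_1)\bigr)\triangleleft S^{-1}(\xi_2).\tag{3.2}$$

**Lemma 3.2.** *Let $U$ be a $B$-bimodule and $W\to U$ a map of $A$-bimodules. Suppose that the induced maps $W\otimes_AB\to U$ and $B\otimes_AW\to U$ are bijective. Then $U$ is invertible if and only if $W$ is.*

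*Proof.* By Morita theory, $W$ is invertible exactly when $W_A$ is a progenerator and the left action $\lambda_W:A\to\operatorname{End}(W_A)$ is bijective. The same criterion applies to $U$. If $W_A$ is finitely generated projective, then
$$\operatorname{End}(U_B)=\operatorname{Hom}_{A^{op}}(W,B\otimes_AW)=B\otimes_A\operatorname{End}(W_A),$$
and $\lambda_U$ becomes $B\otimes_A\lambda_W$. In that case $\lambda_U$ is bijective if and only if $\lambda_W$ is. It remains to compare the progenerator conditions.

If $W_A$ is a progenerator, so is $U_B=W\otimes_AB$. Conversely, let $U_B$ be a progenerator. Then $W_A$ is finitely presented by Lemma 2.1. The natural isomorphism $B\otimes_A(W\otimes_AX)\cong U\otimes_B(B\otimes_AX)$ shows that $W_A$ is faithfully flat. Hence it is finitely generated projective. Its trace ideal $T$ satisfies $W\otimes_AA/T=0$, so $T=A$. ∎

*Proof of (a) and (b).* We prove (a) with (AS) in place of weak duality for $H$. Applying that statement to $k\subset H$ gives (b), and hence (a) as stated.

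By Corollary 2.2(c), we may assume that both $B$ and $k_H$ are $FP_\infty$. Then $\operatorname{Ext}_H^p(k,N)=N\otimes_HE^p$, naturally in free modules $N$. By Lemma 3.1, the complex of $H$-modules $\operatorname{RHom}_R(Y,R)$ has free cohomology, so it is quasi-isomorphic to its cohomology. Thus (2.3) gives isomorphisms of vector spaces
$$\omega_B^i\cong\bigoplus_{p+q=i}N^q\otimes_HE^p\cong\bigoplus_{p+q=i}(\omega^q_A\otimes_AB)\otimes E^p.$$
Therefore $\omega_B^*$ is nonzero in exactly one degree if and only if $\omega_A^*$ and $E^*$ are each nonzero in exactly one degree, say $a$ and $d$.

Assume this holds. The spectral sequence of (2.3) is natural in $M$, so it gives a $B$-bimodule isomorphism $\omega_B^{a+d}\cong U:=N^a\otimes_HE^d$. Put $W=\omega_A^a\otimes E^d$, and map it to $U$ by $w\otimes z\mapsto(1\otimes w\otimes1)\otimes z$. By Lemma 3.1, this map satisfies the hypothesis of Lemma 3.2. So $U$ is invertible if and only if $W$ is.

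If $W$ is invertible, then $\operatorname{End}_{A^e}(W)$ is isomorphic to the centre of $A$. This commutative algebra contains $\operatorname{End}_k(E^d)$, so $\dim E^d=1$. Thus $W$ is invertible if and only if $\dim E^d=1$ and $\omega_A^a$ is invertible. In that case $W\cong\omega_A$, and $\omega_B\cong\omega_A\otimes_AB$. ∎

*Proof of (c).* Let $e$ be a free generator of $\omega_A$, and let $H$ act on $E^d$ by the character $\chi$. The image $\bar e$ of $e$ in $U\cong\omega_A\otimes_AB\cong B\otimes_A\omega_A$ is a free generator on both sides. So $B$ is weakly skew Calabi–Yau, with $\mu_B|_A=\mu_A$.

The element $(1\otimes e\otimes b_0)\triangleleft S^{-2}(b_1)$ is $\delta'$-coinvariant, so it equals $\nu(b)\otimes e\otimes1$ for a unique $\nu(b)\in B$. Apply (3.2) to $\xi=1\otimes e\otimes b$ and pass to $U$. This gives $\bar eb=\mu_B(b)\bar e$ with
$$\mu_B(b)=\nu(b_0)\,\chi(S^{-1}b_1).\tag{3.3}$$
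∎

*Proof of (d).* By (a), $A$ and $H$ have weak duality. One implication is then (c). For the other, regard $A$ as a left $A\#H$-module in the usual way. By (a), $\omega_A\cong\omega_B\otimes_BA$ as left $A$-modules. The right side is $A$, with $x\in A$ acting as the element $\mu_B^{-1}(x)$ of $B$. It is free of rank one if $\mu_B(A)=A$. ∎

## 4. A surjectivity theorem for infinite-dimensional Hopf algebras

In an infinite, connected, locally finite graph, every locally finite $0$-chain is a boundary, because it can be pushed to infinity. This section proves a version of that fact for Hopf algebras, with arbitrary operator coefficients.

Assume in this section that $\dim H=\infty$ and that $H^+=\ker\varepsilon$ is finitely generated as a right ideal. Choose a finite-dimensional subcoalgebra $C_0$ containing $1$ and generators of this right ideal. Put $C=C_0+S^{-1}(C_0)$, and let $K$ be the subalgebra generated by $C$. It is a subbialgebra of at most countable dimension.

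**Lemma 4.1.** *If $J\subset H$ is a finite-dimensional subcoalgebra with $JC_0\subset J$, then $J=0$.*

*Proof.* Suppose $J\neq0$, and choose $x\in J$ with $\varepsilon(x)=1$. Let $K_0$ be the subbialgebra generated by $C_0$. Every $y\in K_0$ satisfies $y=S(x_1)x_2y\in S(J)J$, so $\dim K_0<\infty$.

The inclusion $K_0\to H$ is convolution invertible. Hence $\mathrm{id}_{K_0}$ is a non-zero-divisor, and so a unit, in the finite-dimensional convolution algebra $\operatorname{End}_k(K_0)$. Thus $K_0$ is a finite-dimensional Hopf algebra, and it has a nonzero right integral $t$. Since $H^+=K_0^+H$, we have $tH^+=0$. But a Hopf algebra containing a nonzero integral is finite-dimensional [Sw], a contradiction. ∎

A *relative Hopf module* is a right $K$-module and right $H$-comodule $X$ such that $(xc)_0\otimes(xc)_1=x_0c_1\otimes x_1c_2$ for $c\in K$. An example is $H$ itself. Given a subspace $Z\subset X$, call a subspace $W\subset X$ *$Z$-stable* if it is finite-dimensional and $WC\subset W+Z$. Let $\Theta(Z)$ be the sum of all $Z$-stable subspaces.

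**Lemma 4.2.** *If $Z$ is a finite-dimensional subcomodule of a relative Hopf module, then $\Theta(Z)$ is finite-dimensional. Moreover $\Theta(0)=0$.*

*Proof.* Let $\langle W\rangle$ denote the subcomodule generated by $W$. It is finite-dimensional when $W$ is. The identity
$$w_0c\otimes w_1=(wc_1)_0\otimes(wc_1)_1S(c_2)$$
gives $\langle W\rangle C\subset\langle WC\rangle$. So $\langle W\rangle$ is $Z$-stable whenever $W$ is. Finite sums of $Z$-stable subspaces are $Z$-stable. Hence $\Theta(Z)$ is the directed union of the $Z$-stable subcomodules.

Choose a $Z$-stable subcomodule $W'$ containing the finite-dimensional space $\Theta(Z)\cap ZC$. If $Z=0$, choose $W'=0$. It suffices to show that every $Z$-stable subcomodule $W\supset W'$ equals $W'$.

Put $G=W/W'$. Since $Z\subset ZC$ and $W\cap ZC\subset W'$, we have $G\cong(W+Z)/(W'+Z)$ as comodules. Multiplication therefore induces a map $G\otimes C\to G$, written $v\cdot c$, which satisfies
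$$(v\cdot c)_0\otimes(v\cdot c)_1=v_0\cdot c_1\otimes v_1c_2.$$
If $w\in W$ represents $v$, then $(v\cdot c)\cdot c'$ is represented by an element of $W$ congruent to $wcc'$ modulo $ZC$. Using $W\cap ZC\subset W'$ again, we get
$$(v\cdot c_2)\cdot S^{-1}(c_1)=\varepsilon(c)v\qquad(c\in C_0).$$
Combining these two formulas gives, for $c\in C_0$,
$$v_0\otimes v_1c=(v\cdot c_2)_0\cdot S^{-1}(c_1)\otimes(v\cdot c_2)_1.$$
Let $J$ be the coefficient coalgebra of the finite-dimensional comodule $G$. The right side lies in $G\otimes J$, so $JC_0\subset J$. By Lemma 4.1, $J=0$, and so $G=0$. ∎

**Proposition 4.3.** *Let $u_1,\dots,u_\ell$ be a basis of $C$. Let $V$ be a vector space with arbitrary linear endomorphisms $\psi_1,\dots,\psi_\ell$. For every relative Hopf module $X$, the map*
$$D:\operatorname{Hom}_k(X,V)^\ell\to\operatorname{Hom}_k(X,V),\qquad (Dg)(x)=\sum_{i}\bigl(g_i(xu_i)-\psi_i(g_i(x))\bigr)$$
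*is surjective.*

*Proof.* **Step 1: approximation.** Let $Z$ be a finite-dimensional subcomodule, and let $f:X\to V$ vanish on $\Theta(Z)$. We claim that for every finite-dimensional $Z'\subset X$, there is a $g$ vanishing on $Z$ such that $f-Dg$ vanishes on $Z'$.

Define $W_0=Z'$ and $W_{t+1}=\{w\in W_t: wC\subset W_t+Z\}$. This decreasing sequence stabilizes at a $Z$-stable subspace, on which $f$ vanishes.

Suppose that a map $f'$ vanishes on $W_{t+1}$. The map
$$W_t/W_{t+1}\to\bigl(X/(W_t+Z)\bigr)^\ell,\qquad w\mapsto(wu_i)_i$$
is injective. So there are maps $g_i:X\to V$ vanishing on $W_t+Z$ with $f'(w)=\sum_ig_i(wu_i)$ for $w\in W_t$. The terms $\psi_i(g_i(w))$ are zero for such $w$, so $f'-Dg$ vanishes on $W_t$. Descending induction on $t$ proves the claim.

**Step 2: $X$ of at most countable dimension.** Exhaust $X$ by finite-dimensional subcomodules $0=Z_0\subset Z_1\subset\cdots$. Any map $f=f^{(0)}$ vanishes on $\Theta(Z_0)=0$. By Step 1, we can successively choose $g^{(j)}$ vanishing on $Z_j$ such that $f^{(j+1)}=f^{(j)}-Dg^{(j)}$ vanishes on $Z_{j+1}+\Theta(Z_{j+1})$. The sum $g=\sum_jg^{(j)}$ is finite at each element of $X$, and $Dg=f$.

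**Step 3: general $X$.** Given $f$, Zorn's lemma provides a maximal pair $(X',g')$ in which $X'$ is a relative Hopf submodule and $Dg'=f|_{X'}$. Suppose $X'\ne X$. Choose a finite-dimensional subcomodule $Z\not\subset X'$, put $X''=X'+ZK$, and extend $g'$ linearly to $X''$. Then $f-Dg'$ factors through $X''/X'$, a relative Hopf module of at most countable dimension. By Step 2, we can correct $g'$ to a solution on $X''$ without changing it on $X'$. This contradicts maximality. ∎

## 5. Proof of Theorem 1

### Homology with coinduced coefficients

**Proposition 5.1.** *Suppose that $\dim H=\infty$, that $A$ is $FP_m$, and that $B$ is $FP_{m+1}$, where $m\ge0$. For $j\le m$ there are isomorphisms, natural in the $B$-bimodule $L$,*
$$\operatorname{Tor}^R_j(B,L^\sharp)\cong\bigoplus_{p+q=j,\ q<m}\operatorname{Hom}_k\bigl(E^p,\operatorname{Tor}^R_q(Y,L)\bigr).$$

*Proof.* By Corollary 2.2, $Y$ is $FP_m$ and $k_H$ is $FP_{m+1}$. In particular, Section 4 applies. Put
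$$T_q=\operatorname{Tor}_q^R(Y,L^\sharp),\qquad V_q=\operatorname{Tor}_q^R(Y,L).$$

**Step 1: the action of $H$ on $T_q$.** Let $L^\flat$ be $\operatorname{Hom}_k(H,L)$ with the pointwise bimodule structure $(bfb')(x)=bf(x)b'$. It carries a commuting left $H$-action $(r_hf)(x)=f(xh)$. As $A$-bimodules, $L^\flat=L^\sharp$, so (2.2) identifies $T_q$ with $\operatorname{Tor}^R_q(Y,L^\flat)$. On the latter space we have two commuting actions of $H$: the action $\varphi$ through $Y$, and the action $r$ through $L^\flat$. We claim that the original action on $T_q$ is
$$h\triangleright t=\varphi_{h_1}r_{h_2}t.\tag{5.1}$$

To see this, let $X$ be any $B$-bimodule with a commuting left $H$-action $r$. Twist its bimodule structure by $b\cdot x\cdot b'=b_0r_{b_1}(x)b'$. This leaves the $A$-bimodule unchanged, and it turns $L^\flat$ into $L^\sharp$. Both sides of (5.1) are now endomorphisms of the $\delta$-functor $X\mapsto\operatorname{Tor}_*^R(Y,X)$ on $R\otimes H$-modules. This $\delta$-functor is universal, because projective $R\otimes H$-modules are projective over $R$. So it suffices to check degree zero, where (2.1) gives
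$$[h^{[2]}\cdot x\cdot h^{[1]}]=[h_1^{[2]}\,r_{h_2}(x)\,h_1^{[1]}].$$

**Step 2: degrees $q<m$.** Let $P\to Y$ be a projective resolution with $P_0,\dots,P_m$ finitely generated. Then
$$P_i\otimes_RL^\flat=\operatorname{Hom}_k(H,P_i\otimes_RL)\qquad(i\le m).\tag{5.2}$$
So for $q<m$, the evaluations $\mathrm{ev}_x:L^\flat\to L$ give a bijection $\kappa:T_q\to I_q:=\operatorname{Hom}_k(H,V_q)$.

Give $I_q$ the action $(hf)(x)=f(xh)$, and define an $H$-linear map $\alpha_q:T_q\to I_q$ by $\alpha_q(t)(x)=(\mathrm{ev}_1)_*(x\triangleright t)$. By (5.1),
$$\alpha_q(t)(x)=x_1\triangleright\kappa(t)(x_2).$$
The operator $f\mapsto(x\mapsto x_1\triangleright f(x_2))$ on $I_q$ has inverse $f\mapsto(x\mapsto S(x_1)\triangleright f(x_2))$. Hence $\alpha_q$ is an isomorphism, natural in $L$.

**Step 3: $k\otimes_HT_m=0$.** For $c\in H$ and $t\in T_m$, formula (5.1) gives
$$r_ct=c_2\triangleright\bigl(\varphi_{S^{-1}(c_1)}t\bigr)\equiv\varphi_{S^{-1}(c)}t\pmod{H^+\triangleright T_m}.\tag{5.3}$$
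Let $u_1,\dots,u_\ell$ be as in Proposition 4.3. Lift the action of each $S^{-1}(u_i)$ on $Y$ to a chain map $\psi_i:P\to P$. These chain maps act on the space $V$ of $m$-cycles of $P\otimes_RL$.

By (5.2), the space of $m$-cycles of $P\otimes_RL^\flat$ is $\operatorname{Hom}_k(H,V)$. By Proposition 4.3 with $X=H$, every such cycle has the form $\sum_i(r_{u_i}-\psi_i)g_i$, where the $g_i$ are cycles. Passing to homology,
$$T_m=\sum_i\bigl(r_{u_i}-\varphi_{S^{-1}(u_i)}\bigr)T_m.$$
By (5.3), this says that $T_m=H^+\triangleright T_m$.

**Step 4: conclusion.** The coinduced module $I_q$ is injective. So $\alpha_q$ is induced by a unique morphism $Y\otimes^{\mathbf L}_RL^\sharp\to I_q[q]$ in the derived category of $H$. By uniqueness, this morphism is natural in $L$. Complete the sum of these morphisms to a triangle
$$\Phi\to Y\otimes_R^{\mathbf L}L^\sharp\to\bigoplus_{q<m}I_q[q]\to\Phi[1].$$
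By Step 2, $\Phi$ has no homology below degree $m$, and its homology in degree $m$ is $T_m$. By Step 3, $k\otimes^{\mathbf L}_H\Phi$ has no homology in degrees $\le m$. So, by (2.3), the second arrow induces natural isomorphisms
$$\operatorname{Tor}_j^R(B,L^\sharp)\cong\bigoplus_{p+q=j,\ q<m}\operatorname{Tor}_p^H(k,I_q)\qquad(j\le m).$$

Finally, let $Q\to k_H$ be a projective resolution that is finitely generated in degrees $\le m+1$. In those degrees, $Q_p\otimes_HI_q\cong\operatorname{Hom}_k(\operatorname{Hom}_H(Q_p,H),V_q)$. Hence $\operatorname{Tor}^H_p(k,I_q)\cong\operatorname{Hom}_k(E^p,V_q)$ for $p\le m$. ∎

### A finiteness criterion

We have no control over the dimensions of the spaces $E^p$. The next lemma shows that none is needed.

**Lemma 5.2.** *Let $Y$ be any $FP_s$ module over an algebra $R$. Suppose that $\operatorname{Ext}_R^{s+1}(Y,-)$ is naturally isomorphic to a finite direct sum of functors $\operatorname{Hom}_k(E,\Psi(-))$, where each $E$ is a vector space and each $\Psi$ commutes with filtered colimits. Then $Y$ is $FP_{s+1}$.*

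*Proof.* We first show that in each summand either $\dim E<\infty$ or $\Psi=0$. Suppose instead that $E$ has an infinite basis $(e_\lambda)_{\lambda\in\Lambda}$ and that $0\ne x\in\Psi(M)$. Embed $M$ in an injective module $I$. Since $\operatorname{Ext}_R^{s+1}(Y,I)=0$, we have $\Psi(I)=0$.

Let $\iota_\lambda$ and $\pi_\lambda$ be the inclusions and projections of the direct sum $M^{(\Lambda)}$. Define
$$\xi\in\operatorname{Hom}_k\bigl(E,\Psi(M^{(\Lambda)})\bigr)\subset\operatorname{Ext}^{s+1}_R(Y,M^{(\Lambda)}),\qquad\xi(e_\lambda)=\Psi(\iota_\lambda)x.$$
Then $(\pi_\lambda)_*\xi\neq0$ for every $\lambda$, because its value at $e_\lambda$ is $x$.

On the other hand, each composite $M\xrightarrow{\iota_\lambda}M^{(\Lambda)}\to I^{(\Lambda)}$ factors through $I$. So $\xi$ maps to zero in $\operatorname{Ext}_R^{s+1}(Y,I^{(\Lambda)})$. It is therefore the image, under the connecting map, of some $\eta\in\operatorname{Ext}_R^s(Y,(I/M)^{(\Lambda)})$. Since $Y$ is $FP_s$, the class $\eta$ is represented by a map from a finitely generated module. Thus $(\pi_\lambda)_*\eta=0$ for all but finitely many $\lambda$. By naturality of the connecting map, the same holds for $\xi$. This is a contradiction.

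It follows that $\operatorname{Ext}^{s+1}_R(Y,-)$ commutes with filtered colimits. We finish with the standard argument of Bieri–Eckmann and Brown (see [Bi, §1]). Take an exact sequence
$$0\to\Omega\to P_s\to\cdots\to P_0\to Y\to0$$
with each $P_i$ finitely generated projective. As $\Omega'$ runs through the finitely generated submodules of $\Omega$, the modules $\Omega/\Omega'$ have colimit zero. So for some $\Omega'$, the projection $\Omega\to\Omega/\Omega'$ has zero class in $\operatorname{Ext}_R^{s+1}(Y,\Omega/\Omega')$. It then extends to a surjection $P_s\to\Omega/\Omega'$. Hence $\Omega$ is finitely generated. ∎

### End of the proof

Condition 2 clearly implies condition 1. Assume condition 1, and put $m=\lfloor n/2\rfloor$. By Theorem 2(a), it suffices to show that $A$ is $FP_\infty$. If $\dim H<\infty$, this is Lemma 2.3, so assume $\dim H=\infty$.

Van den Bergh's duality theorem [VdB] gives natural isomorphisms
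$$\operatorname{Ext}^i_R(B,X)\cong\operatorname{Tor}^R_{n-i}(B,X\otimes_B\omega_B).$$
Since $\omega_B$ is finitely generated projective as a left module, $M^\sharp\otimes_B\omega_B\cong(M\otimes_B\omega_B)^\sharp$. If $i\ge m+1$, then $n-i\le m$. So Lemma 2.3 and Proposition 5.1 give, naturally in $M$,
$$\operatorname{Ext}^i_R(Y,M)\cong\bigoplus_{p+q=n-i,\ q<m}\operatorname{Hom}_k\bigl(E^p,\operatorname{Tor}^R_q(Y,M\otimes_B\omega_B)\bigr)\qquad(i\ge m+1).$$
The functors $\operatorname{Tor}_q^R(Y,-\otimes_B\omega_B)$ commute with filtered colimits, and $Y$ is $FP_m$. Applying Lemma 5.2 for $s=m,m+1,\dots$ shows that $Y$ is $FP_\infty$. By Corollary 2.2(a), so is $A$. This proves the equivalence.

*Proof of (a).* The cotensor product $B\,\square_H-$ takes left $H$-comodules to $A$-bimodules and preserves direct sums. It sends $k$ to $A$ and $H$ to $B$. It is exact by faithful flatness, because $B\otimes_A(B\,\square_HV)\cong B\otimes V$ naturally.

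Injective comodules are summands of direct sums of copies of $H$. So a finite injective resolution of $k$ gives an exact sequence of $A$-bimodules
$$0\to A\to J^0\to\cdots\to J^g\to0$$
in which each $J^i$ is a summand of a direct sum of copies of $B$. Since $R$ is flat over $A^e$ and $B$ is smooth, $B$ has finite flat dimension over $A^e$. Hence so does $A$. As $A$ is $FP_\infty$, it has finite projective dimension, so it is smooth.

For cosemisimple $H$, the comodule $k$ is injective. For finite-dimensional $\mathfrak g$ in characteristic $0$, symmetrization identifies $U(\mathfrak g)$ with the coalgebra of polynomial functions on a vector group. The de Rham complex is then a finite injective resolution of $k$.

*Proof of (b).* The augmentation of $A$ and the counit of $H$ make $k$ a right $B$-module. It has finite projective dimension because $B$ is smooth. Since $B$ is free as a right $H$-module, $\operatorname{pd}k_H<\infty$. Thus $H$ is smooth, and it is skew Calabi–Yau by Theorem 2(c) applied to $k\subset H$. ∎

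### Proofs of the corollaries

An algebra strongly graded by a group $Q$ is a faithfully flat $kQ$-Galois extension of its identity component [Mo, §8.1], and $kQ$ is cosemisimple. This gives Corollary 3.

By Theorem 2(b), a group is $PD_n$ over $k$ exactly when its group algebra has Van den Bergh duality of dimension $n$. By Corollary 2.2(c), it is $FP_r$ over $k$ exactly when its group algebra is $FP_r$. So Theorem 1 for $kN\subset kG$ gives the first part of Corollary 4.

For the second part, take $k=\mathbb Q$. The group $G$ is torsion-free, so $N$ and $Q$ are both infinite, and $a\in\{1,2\}$. If $a=1$, then $N$ is torsion-free with two ends, so $N\cong\mathbb Z$. If $a=2$, apply Bowditch's theorem [Bo] that a $PD_2$-group over $\mathbb Q$ is virtually a closed surface group. ∎

## 6. Sharpness

**Example 6.1.** *For all $n\ge2$ and $d\ge1$, there is an extension with $H=k[t_1,\dots,t_d]$ in which $B$ is skew Calabi–Yau of dimension $n$, and $A$ is $FP_{\lfloor n/2\rfloor-1}$ but not $FP_{\lfloor n/2\rfloor}$. For $d=1$ it is a smash product.*

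This is a Lie algebra version of the Stallings–Bieri construction for products of surface groups. Put $m=\lfloor n/2\rfloor$ and $g=\max(d,2)$. Let $\mathfrak l$ be the Lie algebra with generators $x_i,y_i$ for $1\le i\le g$, and one relation $\sum[x_i,y_i]=0$. The algebra $\Pi=U(\mathfrak l)$ has global dimension $2$, and $\operatorname{Ext}^*_\Pi(k,\Pi)$ is one-dimensional and concentrated in degree $2$ [Zha]. Its trivial module has the resolution
$$0\to\Pi\xrightarrow{(y,\,-x)^T}\Pi^{2g}\xrightarrow{(x,\,y)}\Pi\to k\to0.$$
Let $\mathfrak g=\mathfrak l^m\times k^{n-2m}$ and $B=U(\mathfrak g)$. By the Künneth formula and Theorem 2 for $k\subset B$, the algebra $B$ is skew Calabi–Yau of dimension $n$.

Map $\mathfrak g$ onto the abelian Lie algebra with basis $t_1,\dots,t_d$ by sending $x_i\mapsto t_i$ for $i\le d$ in each copy of $\mathfrak l$, and all other generators to $0$. Let $\mathfrak n$ be the kernel and $A=U(\mathfrak n)$. Then $B$ is a crossed product of $A$ with $H$ [Mo, §7.2]. For $d=1$ the surjection splits, so $B$ is a smash product.

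By Shapiro's lemma, $\operatorname{Tor}^A_*(k,k)=\operatorname{Tor}^B_*(k,H)$. This is the homology of the $m$-th tensor power over $H$ of the complex $H\to H^{2g}\to H$ induced by the resolution above, tensored with $H\xrightarrow{0}H$ when $n$ is odd.

Localize at any prime other than $(t_1,\dots,t_d)$. The first map of the three-term complex becomes split injective and the second split surjective. So that complex becomes homotopy equivalent to a free module of rank $2g-2$ in degree $1$. Consequently the finitely generated $H$-module $\operatorname{Tor}_i^A(k,k)$ is supported at the origin for $i<m$, and has positive rank for $i=m$. It is therefore finite-dimensional for $i<m$ and infinite-dimensional for $i=m$. Since $A$ is connected graded, the minimal resolution of $k$ and Corollary 2.2(c) show that $A$ is $FP_{m-1}$ but not $FP_m$.

**Example 6.2.** *Smoothness need not descend.* Two classical examples show this.

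If $\dim H<\infty$, then $H^*\#H$ is a matrix algebra over $k$ [Mo, §9.4], so it is Calabi–Yau of dimension $0$. For Sweedler's four-dimensional Hopf algebra, neither $H$ nor $H^*$ is smooth.

In characteristic $p$, let $H=k[\partial]$ act on $A=k[x]/(x^p)$ by differentiation. Then $A\#H\cong M_p(k[\partial^p])$. Both $H$ and $A\#H$ are Calabi–Yau of dimension $1$, but $A$ is not smooth. So the hypothesis in Theorem 1(a) cannot be replaced by smoothness of $H$.

**Example 6.3.** *Over every field there is a smash product $B=A\#H$ with $A$ smooth, $H$ Calabi–Yau and $B$ skew Calabi–Yau, such that $\omega_A$ is not free of rank one.*

Let $\Gamma$ be the coordinate ring of the smooth affine surface $X=\mathbb P^2\setminus\{xz=y^2\}$. Its Picard group is $\mathbb Z/2$, generated by $\mathcal O(1)$. The module $\omega_\Gamma$ is the anticanonical module, so $\omega_\Gamma\cong\mathcal O(3)\cong\mathcal O(1)$ is not free. However, the matrix $\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$ is an isomorphism $\mathcal O^2\to\mathcal O(1)^2$ on $X$. Thus $\omega_\Gamma^{\oplus2}\cong\Gamma^{\oplus2}$.

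Let $A=\Gamma\times\Gamma$, with idempotents $e_1,e_2$, and let the generator $t$ of the group algebra $H=k[t^{\pm1}]$ swap the factors. Then $\omega_A=\omega_\Gamma\otimes_\Gamma A$ is not free of rank one. By Theorem 2 and (2.3), $B$ has Van den Bergh duality of dimension $3$, and $\omega_B\cong\omega_\Gamma\otimes_\Gamma B$ as a right module. The diagonal copy of $\Gamma$ is central in $B$, and $e_2B=te_1B\cong e_1B$. Therefore
$$\omega_B\cong\omega_\Gamma^{\oplus2}\otimes_\Gamma e_1B\cong(e_1B)^{\oplus2}\cong B$$
as right modules, so $B$ is skew Calabi–Yau.

Theorem 4(2) of [LM] asserts that under these hypotheses the action has a weak homological determinant. The definition of that determinant requires $\omega_A$ to be free of rank one, so the assertion fails in this example. Theorem 2(d) gives the exact additional condition under which it holds.
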